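\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Theorem}[Lemma]{Theorem}
\newenvironment{Proof}{\noindent{\bf Proof:}}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}

\begin{center}
{\Large\bf The Integrated BBGKY Hierarchy for\medskip\\
Hard Spheres with $L^{3/2}$ Initial Data\bigskip}\\
\end{center}

\noindent{\it A note on earlier work}: Lanford's theorem \cite{La} rests on an
expansion of the hard sphere correlation functions in collision histories.
This expansion was justified by Spohn [S], and by other methods in [IP] and [U].
Simonella [Si] gave a direct derivation which is valid on a fixed set of full
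measure. Both [S] and [Si] work in a bounded container and require the initial
density to be dominated by a Maxwellian. It is observed in [Si] that this bound
serves only to make the integrals converge absolutely. Pulvirenti and Simonella
[PS] treat empirical measures and $L^1$ densities in the whole space, where the
number of collisions is bounded, and they remark that their argument extends to
a container. We shall see that, for $L^1$ densities and small spheres, absolute
convergence is lost in every smooth container. The recent results on the
Boltzmann--Grad limit for long times \cite{DHM} and for unbounded data \cite{Qi}
address a different question, in domains without walls. To our knowledge, no
$L^r$ condition with $r<\infty$ was known to suffice in a general smooth
container.\smallskip\\
{[S]} H. Spohn, On the integrated form of the BBGKY hierarchy for hard spheres
(1985), arXiv:math-ph/0605068.\smallskip\\
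{[IP]} R. Illner and M. Pulvirenti, A derivation of the BBGKY-hierarchy for hard
sphere particle systems, Transport Theory Stat. Phys. \textbf{16}, 997--1012
(1987).\smallskip\\
{[U]} K. Uchiyama, Derivation of the Boltzmann equation from particle dynamics,
Hiroshima Math. J. \textbf{18}, 245--297 (1988).\smallskip\\
{[Si]} S. Simonella, Evolution of correlation functions in the hard sphere
dynamics, J. Stat. Phys. \textbf{155}, 1191--1221 (2014).\smallskip\\
{[PS]} M. Pulvirenti and S. Simonella, On the evolution of the empirical measure
for the hard-sphere dynamics, arXiv:1504.03215 (2015).\smallskip\\
\rule{\textwidth}{1pt}\bigskip\\
We replace the Maxwellian bound in Spohn's theorem by an optimal condition of
Lebesgue type. For all diameters outside a closed null set, and for any number
of spheres, it suffices that the initial density lie in $L^{3/2}$ with a
polynomial weight in the momenta. No smaller exponent works for all particle
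numbers, and the threshold for the power of the weight is sharp as well. For the
remaining diameters we obtain larger, but finite, exponents. The precise
statements are Theorem \ref{main} and Corollary \ref{cor}.

The identity for bounded data is taken as known. The work lies in estimating how
many collision histories end at one phase point. This number is unbounded even
at fixed energy, because a column of spheres can glide along the wall, held
together by the centrifugal force.

Let $\Lambda\subset\R^3$ be bounded and open with $C^\infty$ boundary, and let
$h$ be the signed distance from $\partial\Lambda$, positive inside. Fix $d_0>0$
such that $\{|h|\le d_0\}$ lies in a tubular neighbourhood of $\partial\Lambda$.
There $h$ is smooth and $\nabla h$ is constant along normal segments. We put
\begin{equation}
K=\sup_{|h|\le d_0}\|D^2h\|\,,\qquad a_1=\min\{d_0/5,\,1/(8K)\}\,.
\end{equation}
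The spheres have mass one and diameter $a<d_0$. Choose a smooth function $g$ on
$\R^3$ which has the sign of $h-a/2$ and equals $h-a/2$ near its zero set. A
state of $k$ spheres is written $x=(q,p)\in\R^{3k}\times\R^{3k}$. Its {\it gaps}
are
\begin{equation}
g_i=g(q_i)\,,\qquad g_{ij}=|q_i-q_j|-a\quad(i\ne j)\,,
\end{equation}
and $g_\alpha$ stands for any one of them. The phase space $\Gamma_k$ is the set
where all gaps are nonnegative. The motion is free until a gap $g_\alpha$
vanishes. At this collision
\begin{equation}\label{law}
p\mapsto p+2u\,\frac{\nabla g_\alpha}{|\nabla g_\alpha|^2}\,,\qquad
u=|p\cdot\nabla g_\alpha|\,.
\end{equation}
Here $|\nabla g_\alpha|^2$ is $1$ for the wall and $2$ for a pair. Incoming and
outgoing states are kept distinct.

Let $\Gamma_k^\ast$ be the set of states whose trajectory exists for all times
and has finitely many collisions in bounded intervals, each with exactly one
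vanishing gap and with $u>0$. This set has full measure, and the flow $T_t$ on
it preserves Lebesgue measure \cite{Al}. One-sided limits in time are denoted by
$T_{t\pm}$. We set $B_k=\{x\in\Gamma_k^\ast\,|\,|p|\le1\}$ and
$\langle p\rangle=(1+|p|^2)^{1/2}$. Positive constants $C,c$ may depend on
$\Lambda$, $a$, the number of spheres and the exponents. They do not depend on
$\eps$, nor, unless stated, on $t$.

The initial state is a signed measure with density $f_N/N!$ on $\Gamma_N$,
$N\ge0$. Only finitely many $\Gamma_N$ are nonempty. We always assume:\medskip\\
(i) \quad $f_N$ is symmetric in the labels.\\
(ii) \quad $f_N\in L^1(\Gamma_N)$.\medskip\\
The correlation functions are
\begin{equation}
\rho_n(x,t)=\sum_{N\ge n}\frac1{(N-n)!}\int_{\{x'\,|\,(x,x')\in\Gamma_N\}}
f_N(T_{-t}(x,x'))\,dx'\,,
\end{equation}
and $\rho_n=\rho_n(\cdot,0)$. Throughout, $n\ge1$ and $t>0$.

For $k\ge2$ let $\Sigma_k$ be the set of states
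$y=(x,q_j+a\omega,\hat p)\in\Gamma_k$ with $x\in\Gamma_{k-1}$, $j<k$,
$\omega\in S^2$, $\hat p\in\R^3$. We write $\pi y=x$. For such a state
$u=|\omega\cdot(\hat p-p_j)|$. On $\Sigma_k$ we use the measures
\begin{equation}
\nu_x(dy)=\sum_{j<k}a^2u\,d\omega\,d\hat p\,,\qquad \sigma(dy)=dx\,\nu_x(dy)\,.
\end{equation}

A {\it collision history} with $m\ge0$ creations consists of a root state
$x\in\Gamma_n^\ast$ and a list $\delta=(t_l,j_l,\omega_l,\hat p_l)_{l=1}^m$ with
$t>t_1>\dots>t_m>0$ and $j_l<n+l$. One evolves $x$ backwards from time $t$ to
time $t_1$, and adds sphere $n+1$ at $q_{j_1}+a\omega_1$ with momentum
$\hat p_1$. The resulting state $y_1$ is required to lie in
$\Sigma_{n+1}\cap\Gamma^\ast_{n+1}$. It is evolved backwards to time $t_2$, where
the next creation gives $y_2$, and so on. The state reached at time $0$ is the
{\it end point} $z(x,\delta)\in\Gamma_{n+m}$. Let
\begin{equation}
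W(x,\delta)=\prod_{l=1}^m a^2\,\omega_l\cdot(\hat p_l-p_{j_l})\,,\qquad
\mu_m=|W|\,dx\,d\delta\,,
\end{equation}
where $p_{j_l}$ is read off from $y_l$, and $d\delta$ is counting measure in the
$j_l$ and Lebesgue measure in the other variables. The identity in question is
\begin{equation}\label{id}
\int_\Delta\rho_n(x,t)\,dx=\sum_{m\ge0}\int_\Delta dx\int d\delta\;
W(x,\delta)\,\rho_{n+m}(z(x,\delta))
\end{equation}
for Borel sets $\Delta\subset\Gamma_n$. We say that it {\it converges
absolutely} if $\int|\rho_{n+m}(z)|\,d\mu_m<\infty$ for all $m$. By [S],
Theorem 11, or [Si], Theorem 1, the identity (\ref{id}) holds whenever
$|f_N|\le Ce^{-\beta|p|^2}$ for all $N$ and some $\beta>0$.

We begin by reading the histories forward in time. Lemmas \ref{flux} and
\ref{count} are known changes of variables, see [S], [U], [Si], [PS]. We prove
them in the form needed here. For $z\in\Gamma_k^\ast$ let $E_t(z)$ be the finite
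set of pairs $(s,y)$ with $0<s<t$, $y\in\Sigma_k$, and $y=T_{s-}z$ or
$y=T_{s+}z$. Thus each collision of sphere $k$ with another sphere contributes
two elements. For $z\notin\Gamma_k^\ast$ we set $E_t(z)=\emptyset$.

\begin{Lemma}\label{flux}
One has $\sigma(\Sigma_k\setminus\Gamma_k^\ast)=0$. For every Borel function
$F\ge0$,
\begin{equation}
\int_{\Gamma_k}dz\sum_{(s,y)\in E_t(z)}F(s,y)
=\int_0^tds\int_{\Sigma_k}\sigma(dy)\,F(s,y)\,.
\end{equation}
\end{Lemma}
\begin{Proof}
Let $S_\eta$ be the set of incoming $y\in\Sigma_k$ with a single vanishing gap
which are preceded by a free flight of duration greater than $\eta$. As
$\eta\downarrow0$, these sets exhaust the incoming states up to a $\sigma$-null
set. On $(0,\eta)\times S_\eta$ the map $(s,y)\mapsto(q-sp,p)$ is injective and
has Jacobian $a^2u$, so it carries $ds\,\sigma(dy)$ to Lebesgue measure. In
particular, $\sigma$-almost every $y\in S_\eta$ lies in $\Gamma_k^\ast$. By
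invariance of Lebesgue measure, $(s,y)\mapsto T_{-s}y$ is injective and measure
preserving for $s$ in any open interval of length at most $\eta$. Sum over a
partition of $(0,t)$ and let $\eta\downarrow0$. This settles the incoming
states. The map (\ref{law}) preserves $\sigma$, which settles the outgoing ones.
\end{Proof}

The histories with a given end point $z\in\Gamma_{n+m}$ are found as follows.
Choose $(t_m,y_m)\in E_t(z)$ and delete the last sphere. Then choose
$(t_{m-1}-t_m,y_{m-1})\in E_{t-t_m}(\pi y_m)$ and delete the last sphere, and so
on, ending with $\pi y_1\in\Gamma_n^\ast$. We denote the number of these
histories by $M_m(t;z)$. Thus $M_0=1$ almost everywhere.

\begin{Lemma}\label{count}
For every Borel function $F\ge0$ of the history,
\begin{equation}\label{push}
\int F\,d\mu_m=\int_{\Gamma_{n+m}}dz\sum_{(x,\delta):\,z(x,\delta)=z}F(x,\delta)\,.
\end{equation}
In particular, the image of $\mu_m$ under the end point map is $M_m(t;z)\,dz$.
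The requirement $y_l\in\Gamma_{n+l}^\ast$ excludes only a null set of creations.
\end{Lemma}
\begin{Proof}
For $m=0$ this is the invariance of Lebesgue measure. For $m\ge1$ apply Lemma
\ref{flux} to the sum over $(t_m,y_m)$, with $\sigma(dy_m)=dx'\,\nu_{x'}(dy_m)$.
For fixed $t_m$, the remaining sum runs over the histories on $[t_m,t]$ with
$m-1$ creations and end point $x'$. The induction hypothesis converts this sum
and the integral over $x'$ into an integral with respect to $\mu_{m-1}$, which
gives (\ref{push}). It also shows that the distribution of $x'$ is absolutely
continuous. Since $\nu_{x'}(\Sigma_{n+m}\setminus\Gamma^\ast_{n+m})=0$ for almost
every $x'$, the last assertion follows.
\end{Proof}

The next statement makes precise the observation of [Si] quoted above.

\begin{Proposition}\label{crit}
Suppose that for all $m,N$ with $n+m\le N$
\begin{equation}\label{cond}
\int_{\Gamma_N}M_m(t;x_1,\dots,x_{n+m})\,|f_N(x)|\,dx<\infty\,.
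\end{equation}
Then (\ref{id}) converges absolutely and holds for all $\Delta$, for any choice
of versions of the $\rho_k$. If $f\ge0$, then (\ref{cond}) is also necessary for
absolute convergence.
\end{Proposition}
\begin{Proof}
The assertions on convergence and on versions follow from Lemma \ref{count}. Let
$f_N^L$ equal $f_N$ where $|f_N|\le L$ and $|p|\le L$, and zero elsewhere. Then
(\ref{id}) holds for $f^L$. As $L\to\infty$, the left side converges to that for
$f$ by (ii). By Lemma \ref{count} the right sides differ by at most
$\sum_{m,N}\int M_m|f_N-f_N^L|\,dx$, which tends to zero by dominated
convergence.
\end{Proof}

We therefore have to find the $L^{r'}$ spaces which contain $M_m$, where
$1/r+1/r'=1$. The idea is to assign a size $w$ to each collision, in such a way
that a trajectory has few collisions of large size and collisions of small size
have small measure.

\begin{Lemma}\label{interp}
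Let $b\ge0$ and $m\ge1$. Suppose that for each $k\ge2$ there is a Borel function
$w:\Sigma_k\cap\Gamma_k^\ast\to(0,1]$ such that, for $0<\eps\le1$,
\begin{itemize}
\item[{\rm(A)}] $\#\{(s,y)\in E_t(z)\,|\,w(y)\ge\eps\}\le C(1+t)/\eps$ for all
$z\in B_k$,
\item[{\rm(B)}] $\nu_x\{y\in B_k\,|\,w(y)\le\eps\}\le C\eps^b$ for all
$x\in\Gamma_{k-1}$.
\end{itemize}
Then
\begin{equation}\label{Mbound}
\|M_m(t;\cdot)\|_{L^{r'}(B_{n+m})}\le C(1+t)^m
\end{equation}
for $1\le r'<b+1$. Suppose in addition that
\begin{itemize}
\item[{\rm(C)}] $\sigma\{y\in B_k\,|\,w(y)\le\eps\}\le C\eps^{2b+1}$.
\end{itemize}
Then (\ref{Mbound}) holds for $1\le r'<(b+1)2^m/(2^m-1)$.
\end{Lemma}
\begin{Proof}
If a history ends in $B_{n+m}$, then $|p|\le1$ all along it. For a list
$I=(i_1,\dots,i_m)$ of nonnegative integers let $M^I(z)$ count the histories
ending at $z$ for which $2^{-i_l-1}<w(y_l)\le2^{-i_l}$ for all $l$. Then
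$M_m=\sum_IM^I$. Put $S_l=i_1+\dots+i_l$ and $S_0=0$. All norms below are taken
on $B_{n+m}$.

Applying (A) to each of the $m$ forward choices gives
\begin{equation}\label{sup}
\|M^I\|_\infty\le C(1+t)^m\,2^{S_m}\,.
\end{equation}
By Lemma \ref{count}, $\|M^I\|_1$ is the $\mu_m$-measure of the histories
counted. Applying (B) to the creations $m,m-1,\dots,1$ gives
$\|M^I\|_1\le Ct^m2^{-bS_m}$. Since
\begin{equation}\label{int}
\|M^I\|_{r'}^{r'}\le\|M^I\|_\infty^{r'-1}\|M^I\|_1\,,
\end{equation}
the norms $\|M^I\|_{r'}$ are summable over $I$ if $r'<b+1$, and (\ref{Mbound})
follows.

Now assume (C) and fix $l$. We use (B) only for the creations $m,\dots,l+1$.
This yields a factor $Ct^{m-l}2^{-b(S_m-S_l)}$ and leaves the $\mu_l$-measure of
a set of histories with $l$ creations. By Lemmas \ref{count} and \ref{flux},
that measure is the integral with respect to $dt_l\,\sigma(dy_l)$ of the number
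of permitted forward choices starting from $\pi y_l$. By (A) this number is at
most $C(1+t)^{l-1}2^{S_{l-1}}$. By (C) the domain of integration has measure at
most $Ct\,2^{-(2b+1)i_l}$. Hence, for every $l$,
\begin{equation}
\|M^I\|_1\le C(1+t)^m\,2^{-bS_m-(b+1)(i_l-S_{l-1})}\,.
\end{equation}
Let $Y=\max_l(i_l-S_{l-1})$. Then $S_l\le2S_{l-1}+Y$ for all $l$, so that
$S_m\le(2^m-1)Y$. With the best $l$, (\ref{sup}) and (\ref{int}) give
\[
\|M^I\|_{r'}^{r'}\le C(1+t)^{mr'}\,2^{-\beta S_m}\,,\qquad
\beta=\frac{(b+1)2^m}{2^m-1}-r'\,.
\]
The norms are summable if $\beta>0$.
\end{Proof}

The best choice of $w$ requires that the spheres cannot jam. Following
Baryshnikov, Bubenik and Kahle \cite{BBK}, we call an admissible configuration
$q$ {\it balanced} if $0$ lies in the convex hull of
$\{\nabla g_\alpha(q)\,|\,g_\alpha(q)=0\}$. We call the diameter $a$ {\it
regular} if no configuration of any number of spheres is balanced. The vector
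field in the next proof is of the kind used in \cite{BBK}. The resulting bound
is a virial estimate; for such estimates in the whole space see
\cite{Il,De,Se}.

\begin{Lemma}\label{virial}
The regular diameters form an open subset of $(0,d_0)$ of full Lebesgue measure.
If $a$ is regular, then along every trajectory in $B_k$
\begin{equation}\label{vir}
\sum_{\mbox{\scriptsize collisions in }(0,t)}u\le C(1+t)\,,
\end{equation}
where collisions with the wall are included.
\end{Lemma}
\begin{Proof}
Put $\phi_i=2h(q_i)$ and $\phi_{ij}=|q_i-q_j|$. These functions do not depend on
$a$. A gap vanishes when $\phi_\alpha=a$, and then $\nabla\phi_\alpha$ is a
positive multiple of $\nabla g_\alpha$.

Let $q$ be balanced. By Carath\'eodory's theorem there is a set $J$ of vanishing
gaps such that the $\nabla\phi_\alpha(q)$, $\alpha\in J$, are affinely
independent and have $0$ as a convex combination. The points of $\R^{3k}$ at
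which the $\phi_\alpha$, $\alpha\in J$, take a common value in $(0,d_0)$ and have
affinely independent gradients form a smooth manifold. Along a tangent vector at
$q$ all these functions have the same derivative, and this derivative is zero
because of the convex combination. So $a$ is a critical value of the common
restriction. There are countably many pairs $(k,J)$, and Sard's theorem shows
that the nonregular $a$ form a null set. This set is closed in $(0,d_0)$, since
$k$ is bounded when $a$ is bounded away from zero, and a limit of balanced
configurations is balanced.

Let $a$ be regular. At each configuration there is, by separation, a vector
$\xi$ with $\xi\cdot\nabla g_\alpha>1$ for all vanishing gaps. The same vector
works at nearby configurations. A partition of unity on the compact
configuration space gives a smooth field $\xi(q)$ with
$\xi\cdot\nabla g_\alpha\ge1$ wherever $g_\alpha=0$. On $B_k$ the function
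$\xi(q)\cdot p$ is bounded and has a bounded derivative in free flight. By
(\ref{law}) it increases by at least $u$ at each collision. This proves
(\ref{vir}).
\end{Proof}

We also use the theorem of Burago, Ferleger and Kononenko \cite{BFK}: the number
of collisions in any trajectory segment of $k$ identical hard spheres in $\R^3$,
with binary collisions only, is bounded by a constant depending only on $k$.

\begin{Proposition}\label{upper}
Let $m\ge1$ and $r'\ge1$. The bound (\ref{Mbound}) holds in each of the following
cases:
\begin{itemize}
\item[{\rm(a)}] $a$ is regular and $r'<3\cdot2^m/(2^m-1)$,
\item[{\rm(b)}] $a\le a_1$ and $r'<2$,
\item[{\rm(c)}] $r'<2^m/(2^m-1)$.
\end{itemize}
\end{Proposition}
\begin{Proof}
We apply Lemma \ref{interp}. In $y\in\Sigma_k$, the sphere touching sphere $k$
is called $j$. It suffices to check (B) and (C) for small $\eps$, since
$\nu_x(B_k)$ and $\sigma(B_k)$ are bounded.\medskip

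\noindent(a) We take $b=2$. With $\dot g_i=p\cdot\nabla g_i$ define
\begin{equation}
\gamma_i=(g_i+\dot g_i^2)^{1/2}\,,\qquad\gamma=\min_{i\le k}\gamma_i\,,\qquad
w=\min\{1,u+\gamma\}\,.
\end{equation}
Thus $\gamma$ is small when some sphere glides along the wall.

If $w\le\eps<1$, then $u\le\eps$, and integration over $\hat p$ gives (B).
Moreover, $g_i\le\eps^2$ and $|\dot g_i|\le\eps$ for some $i$. For fixed
$\omega$, the first condition confines $q_i$, or $q_j$ if $i=k$, to a layer of
volume at most $C\eps^2$. For fixed positions we have
$|p\cdot\nabla g_{jk}|\le\eps$ and $|p\cdot\nabla g_i|\le\eps$. Here
$|\nabla g_{jk}|^2=2$, $|\nabla g_i|=1$ and $|\nabla g_{jk}\cdot\nabla g_i|\le1$,
so the Gram determinant is at least $1$. Hence $p$ lies in a subset of the unit
ball of volume at most $C\eps^2$. The density of $\sigma$ is at most $a^2\eps$.
Altogether we obtain $C\eps^5$, which is (C).

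For (A) consider a trajectory in $B_k$. In free flight
\[
\Big|\frac{d}{ds}\gamma_i^2\Big|=|\dot g_i(1+2\ddot g_i)|\le C\gamma_i\,,
\]
so $\gamma_i$ is Lipschitz with a uniform constant. It is continuous at
collisions with the wall, and it jumps by at most $Cu$ at a pair collision. By
(\ref{vir}), the total variation of $\gamma$ on $(0,t)$ is at most $C(1+t)$.
Note also that $\gamma\le u$ at a collision with the wall.

The collisions with the wall cut $(0,t)$ into intervals. Consider those in which
$\gamma$ reaches $\eps/2$, omitting the first interval. Each of them either
starts with a collision having $u\ge\eps/4$, or contains a variation of $\gamma$
of at least $\eps/4$. So there are at most $C(1+t)/\eps$ of them. Inside any one
interval the spheres move as in $\R^3$, and by \cite{BFK} they collide at most
$C$ times. This bounds the number of elements of $E_t(z)$ with
$\gamma\ge\eps/2$. By (\ref{vir}), the number with $u\ge\eps/2$ is also at most
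$C(1+t)/\eps$. Hence (A) holds.\medskip

\noindent(b) We take $b=1$ and do not use (C). Let $\psi_j$ be the smallest of
the gaps $g_k$ and $g_{ik}$, $i\ne j,k$. Put $w=\min\{1,u\psi_j\}$. The function
\[
\psi_j(q)\;p_k\cdot\frac{q_k-q_j}{|q_k-q_j|}
\]
is bounded on $B_k$ and uniformly Lipschitz in free flight. It increases by
$u\psi_j$ when $k$ collides with $j$. It is continuous at all other collisions,
since there either $\psi_j=0$ or $p_k$ is unchanged. Summing over $j$ we get
$\sum_{E_t(z)}w\le C(1+t)$, which implies (A).

For (B) fix $x$ and $j$, and let $q_k=q_j+a\omega$. We claim that
\begin{equation}\label{area}
|\{\omega\in S^2\,|\,0\le\psi_j\le\eta\}|\le C\eta\,.
\end{equation}
It suffices to treat each gap separately, for small $\eta$. In polar coordinates
the area element is $d\cos\vartheta\,d\varphi$. With the axis along $q_j-q_i$,
the quantity $|q_k-q_i|^2$ is affine in $\cos\vartheta$ with slope at least
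$2a^2$. This settles $g_{ik}$.

For $g_k$ we may assume $h(q_j)\le2a$, since otherwise the set is empty. Then the
ball of radius $a$ about $q_j$ lies in $\{|h|\le d_0\}$. Take the axis along
$e=\nabla h(q_j)$. On the axis $\nabla h=e$, and hence
$|\nabla h(q_k)-e|\le Ka\sin\vartheta$. It follows that
\[
\partial_\vartheta\,h(q_j+a\omega)\le-a(1-Ka)\sin\vartheta\le
-\tfrac12a\sin\vartheta\,.
\]
So $h(q_k)$ increases in $\cos\vartheta$ with slope at least $a/2$, and
(\ref{area}) is proved.

Integrating first over $\hat p$, we bound the left side of (B) by
$C\sum_j\int\min\{1,\eps/\psi_j\}^2d\omega$, taken over the admissible $\omega$.
By (\ref{area}) this is at most $C\sum_{l\ge0}4^{-l}2^l\eps\le C\eps$.\medskip

\noindent(c) We take $b=0$, so that (B) is trivial. Let $w$ be the minimum of $1$
and all gaps other than $g_{jk}$. After a collision with $w\ge\eps$, the spheres
$j$ and $k$ recede from each other, and no other gap can vanish during a time
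$c\eps$. This gives (A).

For (C) fix $\omega$. A condition $g_i\le\eps$ confines one of
$q_1,\dots,q_{k-1}$ to a layer of volume at most $C\eps$, as in (a). Every pair
other than $\{j,k\}$ contains a sphere $i\notin\{j,k\}$, and a gap of at most
$\eps$ for that pair confines $q_i$ to a spherical shell of volume at most
$C\eps$. This gives (C).
\end{Proof}

We turn to the converse and construct the gliding column. Let $q^\circ$ be a
point of $\{g\ge0\}$ farthest from the origin. Let $e=\nabla g(q^\circ)$, and let
$v$ be a unit vector orthogonal to $e$. The set $\{g\ge0\}$ lies in a ball whose
boundary passes through $q^\circ$. Therefore $g(q^\circ+sv)\le-cs^2$ for small
$s$, and
\[
\lambda_0=-D^2g(q^\circ)(v,v)>0\,.
\]
For $ka\le a_1$ let $x_k^\circ\in\Gamma_k$ be the state with positions
$q^\circ+(i-1)ae$, $i=1,\dots,k$, and all momenta equal to $v$. Its vanishing
gaps are exactly the components of $G=(g_1,g_{12},\dots,g_{k-1,k})$. With
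$\dot G=DG\,p$ we set
\begin{equation}
{\cal N}(x)=\sum_{i=1}^k(G_i+\dot G_i^2)\,,\qquad
{\cal D}(x)=|x-x_k^\circ|+{\cal N}(x)^{1/2}\,.
\end{equation}
Both vanish at $x_k^\circ$. The proof of the next lemma uses an energy of the
normal motion, a device familiar from systems with one-sided constraints
\cite{KT}.

\begin{Lemma}\label{column}
There is $\eta>0$ such that, for $x\in\Gamma_k^\ast$ and
${\cal D}(x)+|s|\le\eta$,
\begin{equation}\label{stab}
{\cal N}(T_sx)\le C{\cal N}(x)\,,\qquad{\cal D}(T_sx)\le C({\cal D}(x)+|s|)\,.
\end{equation}
\end{Lemma}
\begin{Proof}
Let $A=DG\,DG^{T}$. At $x_k^\circ$ this matrix is tridiagonal, with diagonal
$(1,2,\dots,2)$ and off-diagonal entries $-1$. It has determinant one. Near
$x_k^\circ$ write $p=p_\parallel+p_\perp$, where $p_\parallel$ is the orthogonal
projection of $p$ on $\ker DG$. Then $|p_\perp|^2=\dot G\cdot A^{-1}\dot G$.
Define
\begin{equation}
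\lambda=-A^{-1}D^2G(p_\parallel,p_\parallel)\,,\qquad
H=\tfrac12|p_\perp|^2+\lambda\cdot G\,.
\end{equation}
At $x_k^\circ$ we have $p_\parallel=p$ and $D^2G(p,p)=(-\lambda_0,0,\dots,0)$.
Hence $\lambda=\lambda_0(k,k-1,\dots,1)$ there.

Let $U$ be the set of states for which $(q,p_\parallel,|p_\perp|)$ is close to
its value at $x_k^\circ$. We choose $U$ so small that on it $A^{-1}$ is bounded,
all $\lambda_i\ge c$, and only the gaps $G_i$ can vanish. Then
$c{\cal N}\le H\le C{\cal N}$ on $U$.

A collision in $U$ reflects $p$ along some $\nabla G_i$. It leaves $q$,
$p_\parallel$, $|p_\perp|$, and hence $H$, unchanged. In free flight the
derivatives of $q$, $p_\parallel$, $\lambda$ and $A^{-1}$ are bounded, and
$\ddot G=D^2G(p,p)$. Since $A^{-1}D^2G(p,p)=-\lambda+O(|\dot G|)$, we get
\[
\dot H=\dot G\cdot A^{-1}\ddot G+\lambda\cdot\dot G+O(|\dot G|^2+|G|)=O(H)\,.
\]
As long as the trajectory stays in $U$, Gronwall's inequality gives the first
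bound in (\ref{stab}). The second follows because $(q,p_\parallel)$ is Lipschitz
in time and $|p_\perp|\le C{\cal N}^{1/2}$. The triple
$(q,p_\parallel,|p_\perp|)$ is continuous in time, so for small $\eta$ these
bounds prevent the trajectory from leaving $U$.
\end{Proof}

\begin{Proposition}\label{lower}
Let $N\ge2$ and $Na\le a_1$. In each of the following cases there is a symmetric
probability measure with exactly $N$ spheres and with the stated property for
every $t>0$. By the integrand we mean $W\rho_N(z(x,\delta))$, that is, the term
$m=N-n$ of (\ref{id}).
\begin{itemize}
\item[{\rm(1)}] For $n=1$: $f_N$ has bounded support and lies in
$L^{3N/(2N+1)}$. The positive and negative parts of the integrand both have
infinite $dx\,d\delta$ integral.
\item[{\rm(2)}] For $n=1$ and $N\ge3$: $f_N$ has bounded support and lies in
$L^{3(N-1)/(2N-1)}$. Both parts have infinite $d\delta$ integral for all $x$ in
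a set of positive measure.
\item[{\rm(3)}] For $1\le n<N$: $\langle p\rangle^{N-n+3N/r'}f_N\in L^r$ for all
$1<r\le\infty$. Both parts have infinite $dx\,d\delta$ integral.
\end{itemize}
\end{Proposition}
\begin{Proof}
In this proof $c$ may depend on $t$. By Lemma \ref{count} we may ignore the
requirement $y_l\in\Gamma^\ast_{n+l}$.\medskip

\noindent(1) Fix a small $\theta>0$, and let $0<\eps\le\theta$ and
$\tau=\min\{t,\theta\}$. We use only creation times in $(0,\tau)$, and we
describe the root by its state $x_1$ at time $\tau$. We require
\begin{equation}\label{start}
|x_1-x_1^\circ|\le\theta\,,\qquad{\cal N}(x_1)\le\eps^2\,.
\end{equation}
These roots have measure at least $c\eps^3$. For $l=1,\dots,N-1$ we attach sphere
$l+1$ to sphere $l$, with
\[
|\omega_l-e|\le\theta\,,\qquad|\hat p_l-p_l|\le\theta\,,\qquad u\le\eps\,.
\]
Such a creation increases ${\cal N}$ by at most $\eps^2$, and it replaces
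${\cal D}$ by at most $C({\cal D}+\theta)$. By Lemma \ref{column} and induction
on $l$, there is $C_0$, independent of $\theta$ and $\eps$, such that
${\cal D}\le C_0\theta$ and ${\cal N}\le C_0\eps^2$ along the whole history,
provided $\theta$ is small enough. In particular no overlap occurs.

Each creation has $\nu$-measure at least $c\eps^2$ for either sign of
$\omega_l\cdot(\hat p_l-p_l)$. So, for either sign of $W$, histories of measure
at least $c\eps^{3+2(N-1)}=c\eps^{2N+1}$ end in $Z_N(\eps)$, where
\[
Z_k(\eps)=\{x\in\Gamma_k\,|\,|x-x_k^\circ|\le C_0\theta,\
{\cal N}(x)\le C_0\eps^2\}\,.
\]
The map $x\mapsto(G,\dot G)$ is a submersion at $x_k^\circ$. Therefore
$|Z_k(\eps)|\le C\eps^{3k}$ if $\theta$ is small. For $k\ge2$ put
\begin{equation}
F_k=\sum_{i\ge1}i^{-1}\,2^{(2k+1)i}\,{\bf 1}_{Z_k(2^{-i})}\,.
\end{equation}
The sets are nested, and $F_k\le Ci^{-1}2^{(2k+1)i}$ on
$Z_k(2^{-i})\setminus Z_k(2^{-i-1})$. For $r=3k/(2k+1)$, which exceeds $1$, this
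gives $\int F_k^r\le C\sum i^{-r}<\infty$. Let $f_N$ be the normalized
symmetrization of $F_N$. Then $\rho_N\ge cF_N$, and both parts of the integrand
have integral at least $c\sum_{i\ge i_0}i^{-1}=\infty$.\medskip

\noindent(2) Now spheres $2,\dots,N$ form the column, and the root only creates
its lowest member. Fix a unit vector $\omega^\circ$ with
$\omega^\circ\cdot e=1/4$, and let
$x^\bullet=(q^\circ+a\omega^\circ,\,v-\omega^\circ)$. Since $Ka\le1/8$, a sphere
in this state is inside the container and does not touch the wall. It touches
the lowest sphere of $x^\circ_{N-1}$, and recedes from it with unit speed as time
runs backwards. Its centre is at distance at least $a\sqrt{3/2}$ from the other
centres.

The function $\omega\mapsto g(q^\circ+a\omega^\circ+a\omega)$ on $S^2$ has a
regular zero at $-\omega^\circ$, because $\omega^\circ\ne\pm e$. By the implicit
function theorem there is $\theta'\in(0,\theta)$ with the following property.
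For every root within $\theta'$ of $x^\bullet$, the creations for which the new
sphere satisfies (\ref{start}) have $\nu$-measure at least $c\eps^3$. These
creations are incoming, with $u$ close to $1$.

Let $\tau=\min\{t,\theta'/6\}$, and take the roots whose state at time $\tau$ is
within $\theta'/2$ of $x^\bullet$. Make such a creation at a time in
$(\tau/2,\tau)$, and then build up the column as in (1). The column stays within
$C_0\theta$ of its reference state. So, for small $\theta$, the root keeps
receding from the lowest sphere and has no further collision.

For almost every such root we obtain histories of $|W|d\delta$-measure at least
$c\eps^{2(N-1)+1}$ which end in $O\times Z_{N-1}(\eps)$, where $O$ is the unit
ball about $x^\bullet$. Since $N\ge3$, either sign of $W$ can be arranged. The
normalized symmetrization of ${\bf 1}_O\otimes F_{N-1}$, restricted to
$\Gamma_N$, has the required properties.\medskip

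\noindent(3) We first show that every configuration of fewer than $N$ spheres
leaves room for a creation. Join two centres if their distance is at most $2a$,
and consider the component of $q_1$. If $h(q_1)<3Na$, let $e'=\nabla h(q_1)$.
Then $|\nabla h-e'|\le2NaK\le1/4$ within distance $2Na$ of $q_1$. Otherwise the
wall plays no role, and we let $e'$ be any unit vector.

Choose $j$ in the component with $q_j\cdot e'$ maximal, and let
$|\omega-e'|\le1/2$. In the first case $h$ increases along the segment from
$q_j$ to $q_j+a\omega$. For $i\ne j$ in the component and $\zeta=q_j-q_i$,
\[
|\zeta+a\omega|^2-a^2=|\zeta|^2+2a\,\omega\cdot\zeta\ge|\zeta|^2-a|\zeta|\ge0\,.
\]
The remaining centres are more than $2a$ away from $q_j$. So all these $\omega$
are admissible.

Let $f_N$ be proportional to
$\langle p\rangle^{-(4N-n)}/\log(1+\langle p\rangle)$. It is integrable and
satisfies the stated $L^r$ conditions. For $R=2^i$, $i\ge1$, take the roots with
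$R\le|p|<2R$ and the creations with $|\hat p-p_j|\le R$. For either sign of $W$
these histories have measure at least $cR^{3n}R^{4(N-n)}=cR^{4N-n}$. Their end
points satisfy $|p|\le CR$. Hence they contribute at least $c/i$, and the sum
over $i$ diverges.
\end{Proof}

We can now state the extension of Spohn's theorem. Recall from Lemma
\ref{virial} that the diameters which are not regular form a closed null subset
of $(0,d_0)$.

\begin{Theorem}\label{main}
Let $f$ satisfy (i) and (ii), with $f_N=0$ for $N>n+m_0$, where $m_0\ge0$. Let
$1<r\le\infty$, and suppose that for every $N\ge n$
\begin{equation}\label{hyp}
\langle p\rangle^{\kappa_N}f_N\in L^r(\Gamma_N)\quad\mbox{for some}\quad
\kappa_N>N-n+3N/r'\,.
\end{equation}
Assume one of the following:
\begin{itemize}
\item[{\rm(a)}] $a$ is regular and $r\ge3/2$, or more generally
$r>3\cdot2^{m_0}/(2^{m_0+1}+1)$,
\item[{\rm(b)}] $a\le a_1$ and $r>2$,
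\item[{\rm(c)}] $r>2^{m_0}$.
\end{itemize}
Then, for all $t>0$ and all Borel sets $\Delta\subset\Gamma_n$, the identity
(\ref{id}) converges absolutely and holds. Neither side depends on the versions
chosen for the correlation functions.
\end{Theorem}
\begin{Proof}
In each case the condition on $r$ implies the corresponding condition on $r'$ in
Proposition \ref{upper} for all $1\le m\le m_0$. For $m=0$ the bound
(\ref{Mbound}) is trivial. Multiplying all momenta by $R$ only rescales time, so
\[
M_m(t;q,Rp)=M_m(Rt;q,p)\,.
\]
Regard $M_m$ as a function on $\Gamma_N$, $N\ge n+m$, which depends on the first
$n+m$ spheres. Then (\ref{Mbound}) yields
\[
\|M_m(t;\cdot)\,{\bf 1}_{\{|p|\le R\}}\|_{L^{r'}(\Gamma_N)}\le
CR^{3N/r'}(1+Rt)^m\,.
\]
H\"older's inequality on the shells $2^i\le\langle p\rangle<2^{i+1}$ gives
\begin{equation}
\int_{\Gamma_N}M_m|f_N|\,dx\le C(1+t)^m\,\|\langle p\rangle^{\kappa_N}f_N\|_r
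\sum_{i\ge0}2^{i(m+3N/r'-\kappa_N)}\,.
\end{equation}
The series converges because $m\le N-n$. Now apply Proposition \ref{crit}.
\end{Proof}

\begin{Corollary}\label{cor}
Under the hypotheses of Theorem \ref{main}, for every $t>0$ and almost every
$x\in\Gamma_n$,
\begin{equation}\label{point}
\rho_n(x,t)=\sum_{m\ge0}\int d\delta\;W(x,\delta)\,\rho_{n+m}(z(x,\delta))\,,
\end{equation}
with absolutely convergent integrals. In every smooth bounded container the
hypotheses are sharp in the following senses.
\begin{itemize}
\item[{\rm(1)}] Let $r\ge1$. Formula (\ref{point}) holds almost everywhere, with
absolute convergence, for all regular $a$, all $n\le N$, and all symmetric
$f_N\in L^r$ of bounded support, if and only if $r\ge3/2$. The same is true of
(\ref{id}).
\item[{\rm(2)}] Let $N=2$, $n=1$, and let $a\le a_1/2$ be regular. Then
(\ref{id}) converges absolutely for all symmetric $f_2\in L^r$ of bounded support
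if and only if $r>6/5$.
\item[{\rm(3)}] For no $r$ can equality be allowed in the condition on
$\kappa_N$ in (\ref{hyp}).
\end{itemize}
\end{Corollary}
\begin{Proof}
Formula (\ref{point}) follows from Fubini's theorem, since $\Delta$ is arbitrary.
The sufficiency in (1) and (2) is case (a) of the theorem. If $r<3/2$, choose
$N\ge3$ with $3(N-1)/(2N-1)\ge r$, and then a regular $a\le a_1/N$. Part (2) of
Proposition \ref{lower} gives the necessity in (1). Parts (1) and (3) of that
proposition give the remaining assertions.
\end{Proof}

Densities bounded by a Maxwellian satisfy (\ref{hyp}) with $r=\infty$. For
$r=\infty$ the bound (\ref{Mbound}) follows directly from Lemma \ref{count},
because $\nu_x(B_k)$ is bounded. This case of Theorem \ref{main} therefore holds
for every container and diameter admitted in [S], and it relaxes the Maxwellian
bound to $|f_N|\le C\langle p\rangle^{-\kappa}$ with $\kappa>4N-n$.

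Three limitations remain. For fixed $N\ge3$, $n=1$ and regular $a\le a_1/N$, we
have only located the critical exponent for (\ref{id}) between $3N/(2N+1)$ and
$3\cdot2^{N-1}/(2^N+1)$. We do not know whether $r=3/2$ suffices when $a$ is not
regular. Finally, the constants depend on $a$ and $N$, so the estimates make no
statement about the Boltzmann--Grad limit.

\end{document}
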